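# Sparse fault-tolerant BFS trees from one thin layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parter and Peleg proved that every unweighted $n$-vertex graph with $\sigma$ sources has a subgraph with $O(\sqrt{\sigma}\,n^{3/2})$ edges that preserves all distances from the sources after any one edge or vertex fails, and that this is optimal. We give a short proof based on one fact: one of the first $k$ BFS layers around a vertex has at most $n/k$ vertices. The proof needs no tie-breaking, no analysis of how replacement paths intersect, and no randomness. It handles any number of sources, both kinds of fault, and directed graphs at once.

## 1. The theorem and its known proofs

Let $G=(V,E)$ be a simple unweighted graph, directed or undirected, with $n$ vertices and $m$ edges. Let $S\subseteq V$ be a set of $\sigma\ge1$ sources, and let $\mathrm{Depth}(s)$ be the largest finite distance from $s$. In running times we assume there are no isolated vertices, so a BFS costs $O(m)$. We write $Q[x,y]$ for the part of a path $Q$ from $x$ to $y$.

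A *fault* is an edge or a vertex. A spanning subgraph $H$ is an *FT-BFS structure* for $S$ if
$$d_{H-f}(s,v)=d_{G-f}(s,v)$$
for all $s\in S$, all $v\in V$ and all faults $f\notin\{s,v\}$.

**Theorem 1.** There is an FT-BFS structure for $S$ with at most
$$n\cdot\min\Big\{4\sqrt{\sigma n},\ \ 2\sum_{s\in S}\mathrm{Depth}(s)\Big\}$$
edges. It can be computed deterministically in $O(\sigma nm)$ time.

For one source this gives $O(n\min\{\sqrt n,\mathrm{Depth}(s)\})$ edges in $O(nm)$ time.

**Theorem 2.** For all $n\ge4$ and $1\le\sigma\le n$, some undirected $n$-vertex graph with $\sigma$ sources requires at least $\frac16 n\sqrt{\sigma n}$ edges in every FT-BFS structure. This holds even if only edges, or only vertices, may fail.

Together these are the main theorem of Parter and Peleg [1, Theorems 4.1, 4.8, 4.9 and Theorems 3.1, 3.2], with explicit constants. Their results on approximating the smallest structure of a given graph are separate and are not treated here.

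### Previous proofs

I know of two approaches to the upper bound.

1. **Disjoint detours** [1]. Perturb the edge weights so that shortest paths are unique. Cut each replacement path at its last divergence from the fault-free paths. Prove that detours with different last edges are disjoint, bound their lengths from below, and count their vertices. This gives the tight bound. Gupta and Khan [2] also use disjoint suffixes in their simplified analysis of two faults.

2. **Random sampling**, which goes back to Roditty and Zwick [3] and Grandoni and Vassilevska Williams [4]. Treat faults near the target one by one, and hit the other replacement paths with a random set of vertices. The simplest version I know is Parter's [5, §2]; see also [6, 7]. This proof is short, but it loses a logarithmic factor and so does not give Theorem 1.

### What is new

The contribution is the proof of Theorem 1 in Section 2. We keep the near/far distinction of the sampling proof, and observe that each target already has a hitting set of the right size: a single BFS layer around it. Every path from far away crosses this layer, and can be rerouted from there.

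Compared with the first approach, this removes the perturbation, the divergence points, the disjointness lemma and the count of detour lengths. Compared with the second, it removes the probabilistic argument and the logarithm. The only counting tool left is the pigeonhole principle.

The reduction to last edges is from [1]. Choosing a thin BFS layer is a classical device, used for example by Lipton and Tarjan [8]. Harada and Terao [9] recently used periodically spaced BFS layers from the source as deterministic hitting sets in single-pair replacement-path algorithms. To my knowledge, a layer around the target has not previously been used to prove Theorem 1.

Section 3 proves Theorem 2 by a trimmed version of the construction in [1], and claims no new idea. Section 4, which the main theorem does not need, applies the thin layer to several faults.

## 2. Proof of Theorem 1

**Last edges suffice.** It is enough to ensure the following for every vertex $v$.

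> $(*)$ If a source $s\ne v$ can reach $v$ in $G-f$, then some shortest $s$–$v$ path in $G-f$ ends with an edge of $H$.

Indeed, if $uv$ is that edge, then induction on $d_{G-f}(s,v)$ gives
$$d_{H-f}(s,v)\le d_{H-f}(s,u)+1=d_{G-f}(s,u)+1=d_{G-f}(s,v).$$

**The edges kept at $v$.** Fix $v$, and ignore sources that equal $v$ or cannot reach it. For an integer $r\ge1$ to be chosen below, let
$$L_r=\{x: d_G(x,v)=r\}.$$
Call a vertex *near* if its distance to $v$ in $G$ is less than $r$. Call an edge *near* if it has a near endpoint. For each $x\in S\cup L_r$, let $P_x$ be an arbitrary shortest $x$–$v$ path in $G$. Put into $H$ the last edge of

- **(a)** $P_x$, for each $x\in S\cup L_r$;
- **(b)** one shortest $s$–$v$ path in $G-f$, if there is one, for each $s\in S$ and each near fault $f\notin\{s,v\}$ on $P_s$.

**They satisfy $(*)$.** If $f$ is not on $P_s$, then $P_s$ works by (a). If $f$ is on $P_s$ and is near, use (b).

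Otherwise $f$ is on $P_s$ and is not near, so $d_G(s,v)\ge r$. Let $Q$ be a shortest $s$–$v$ path in $G-f$. The value $d_G(\cdot,v)$ drops by at most one at each step, so $Q$ contains a vertex $x\in L_r$. The path $P_x$ avoids $f$, because $x$ lies on $Q$ and everything else on $P_x$ is near. It is also no longer than $Q[x,v]$. Hence $Q[s,x]$ followed by $P_x$ is a shortest $s$–$v$ path in $G-f$, and its last edge was kept in (a).

**There are few of them.** Each $P_s$ has at most $r$ near edges and at most $r-1$ near vertices other than $v$. So we keep at most
$$|L_r|+2\sigma r$$
edges at $v$. Let $k=\lfloor\sqrt{n/\sigma}\rfloor$. The layers $L_1,\dots,L_k$ are disjoint, so some $r\le k$ has $|L_r|\le n/k$. With this $r$ we keep at most
$$n/k+2\sigma k\le4\sqrt{\sigma n}$$
edges.

Alternatively, take $r=n$. Then $L_r$ is empty, and each source $s$ contributes at most $2d_G(s,v)\le2\,\mathrm{Depth}(s)$ edges. Taking the better choice and summing over $v$ gives the size bound.

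**Running time.** For each source $s$, compute a BFS tree and take the paths $P_s$ from it. For each of the fewer than $2n$ faults $f\ne s$ in this tree, run BFS from $s$ in $G-f$ and store the parent edges. These include all edges needed in (b). For each $v$, one backward BFS gives the layers and the remaining edges in (a), and scanning the paths $P_s$ takes $O(\sigma n)$ time. The total is $O(\sigma nm)$. ∎

### Remarks

1. The proof also bounds the particular subgraph built in [1]. Choose all paths to be the unique shortest ones under the perturbed weights of [1]. Then the rerouted path is $Q$ itself, so (a) and (b) contain the last edge of every replacement path.

2. Tie-breaking cannot simply be dropped from the construction in [1], which takes the union of one BFS tree per fault. Join $s$ to $w$ by two internally disjoint paths of length $\ell$. Join $w$ to a set $A$, and join $A$ completely to a set $B$, where $|A|=|B|=\ell$. When the $i$-th edge of the first path fails, a BFS tree may attach all of $B$ to the $i$-th vertex of $A$. The union then has $\Omega(n^2)$ edges.

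3. If only one kind of fault is allowed, restrict (b) to that kind. Then $r=n$ gives at most $\sigma n+n\sum_s\mathrm{Depth}(s)$ edges, which is exactly the depth bound derived in the proof of [1, Theorem 4.9].

## 3. Proof of Theorem 2

If $\sigma>n/2$, take the complete graph. Every edge at a source is needed, and there are at least $\sigma(n-1)/2\ge\frac16n\sqrt{\sigma n}$ of them.

Otherwise let $k=\lfloor\sqrt{n/(2\sigma)}\rfloor\ge1$. A *comb* is a path $u_0u_1\dots u_{k-1}$ together with a pendant path of length $2i$ from each $u_i$ to a *tip* $z_i$, where $z_0=u_0$. Its source is $u_{k-1}$. A comb has $\sum_{i<k}(2i+1)=k^2$ vertices. The distance in the comb from the source to $z_i$ is $k-1+i$, which increases with $i$.

Take $\sigma$ disjoint combs. They use at most $n/2$ vertices. Let $Y$ consist of the remaining vertices, and join every tip to every vertex of $Y$.

Consider an edge $z_iy$ with $y\in Y$. If $i\ge1$, let the vertex $u_{i-1}$ or the edge $u_{i-1}u_i$ fail. If $i=0$, let another vertex of $Y$, or an edge at that vertex, fail. Within what remains of its comb, $z_i$ is now the unique tip closest to the source. A path can leave the comb only through a tip, so the unique shortest path from this source to $y$ ends with $z_iy$.

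Thus all edges between tips and $Y$ are needed. Their number is
$$\sigma k|Y|\ \ge\ \sigma\cdot\frac12\sqrt{\frac n{2\sigma}}\cdot\frac n2\ \ge\ \frac16n\sqrt{\sigma n}.\qquad∎$$

## 4. A by-product: several faults

Bodwin, Grandoni, Parter and Vassilevska Williams [6] gave a randomized $O(tnm)$-time construction for $t$ faults with $\tilde O(t\,\sigma^{1/2^t}n^{2-1/2^t})$ edges. For fixed $t$, the size bound without logarithms appears in work of Bodwin and Parter [10]. Replacing the random sample in the recursion of [6] by a thin layer gives that size deterministically in $O(tnm)$ time.

**Theorem 3.** For every $t\ge1$, one can compute deterministically, in $O(tnm)$ time, a subgraph with at most $8\sigma^{1/2^t}n^{2-1/2^t}$ edges that preserves all distances from $S$ under every set of at most $t$ faults.

In particular, the $O(\sqrt\sigma\,n^{3/2})$ bound for one fault is attainable in $O(nm)$ time for every $\sigma$.

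*Proof.* Regard an undirected edge as two opposite arcs that fail together. Fix $v$. Call a set $K$ of arcs entering $v$ *$j$-good for $(G,S)$* if the following holds: whenever $F$ is a set of at most $j$ faults and $s\in S\setminus\{v\}$ reaches $v$ in $G-F$, some shortest $s$–$v$ path in $G-F$ ends with an arc of $K$. By the last-edge induction of Section 2, it suffices to find a $t$-good set for each $v$.

Discard sources that equal $v$ or cannot reach it. If none remain, the empty set is good. Otherwise take shortest paths $P_s$ from a backward BFS tree of $v$. Let $K_0$ be their last arcs, and let $U$ be their vertices other than $v$. The set $K_0$ is $0$-good and has at most $\sigma$ arcs.

Let $k=\lceil\sqrt{n/\sigma}\rceil$, and choose $1\le r\le k$ with $|L_r|\le n/k$. Let $X$ consist of $L_r$ and the near vertices of $U$. Every path from $U$ to $v$ meets $X$, and
$$|X|\le n/k+\sigma(k-1)\le2\sqrt{\sigma n}.$$
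Obtain $G'$ from $G$ by deleting $K_0$ and all arcs entering vertices of $U$.

*Claim.* If $K'$ is $(j-1)$-good for $(G',X)$, then $K_0\cup K'$ is $j$-good for $(G,S)$.

Let $Q$ be a shortest $s$–$v$ path in $G-F$, where $|F|\le j$. We are done if $P_s$ avoids $F$ or if $Q$ ends in $K_0$. Otherwise pick $f\in F$ on $P_s$. The part of $Q$ starting at its last vertex in $U$ lies in $G'$ and contains some $x\in X$. So there is a shortest $x$–$v$ path $R$ in $G'-(F\setminus\{f\})$ that ends in $K'$, and it is no longer than $Q[x,v]$.

The path $R$ also avoids $f$. If $f$ is an edge, none of its arcs is in $G'$. If $f$ is a vertex, then $f\ne x$ and no arc of $G'$ enters $f$. Hence $Q[s,x]$ followed by $R$ is a shortest path in $G-F$ ending in $K'$. This proves the claim.

Apply the claim recursively $t$ times. The numbers of sources satisfy $\sigma_0=\sigma$ and $\sigma_{i+1}\le2\sqrt{\sigma_in}$, so $\sigma_i\le4n(\sigma/n)^{1/2^i}$. Put $q=(\sigma/n)^{1/2^t}$. If $q\le\frac12$, the number of arcs kept at $v$ is at most
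$$\sum_{i=0}^t\sigma_i\le4n(q+q^2+q^4+\cdots)\le8nq.$$
If $q>\frac12$, the trivial bound $n$ is already below $8nq$. Summing over $v$ gives the size bound. For each $v$, each of the $t+1$ levels costs one BFS and $O(m)$ further work. ∎

## References

1. M. Parter and D. Peleg. Sparse fault-tolerant BFS trees. ESA 2013; arXiv:1302.5401. Theorem numbers refer to the arXiv version.
2. M. Gupta and S. Khan. Multiple source dual fault tolerant BFS trees. ICALP 2017; arXiv:1704.06907.
3. L. Roditty and U. Zwick. Replacement paths and $k$ simple shortest paths in unweighted directed graphs. *ACM Transactions on Algorithms*, 2012.
4. F. Grandoni and V. Vassilevska Williams. Improved distance sensitivity oracles via fast single-source replacement paths. FOCS 2012.
5. M. Parter. Distributed constructions of dual-failure fault-tolerant distance preservers. arXiv:2010.01503, 2020.
6. G. Bodwin, F. Grandoni, M. Parter and V. Vassilevska Williams. Preserving distances in very faulty graphs. ICALP 2017; arXiv:1703.10293.
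7. M. Parter and A. Petruschka. Color fault-tolerant distance preservers: Õptimal size in conditionally Õptimal time. arXiv:2504.17868, 2025.
8. R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. *SIAM Journal on Applied Mathematics* 36, 1979.
9. K. Harada and T. Terao. Simplified and faster algorithms for the directed single/dual-failure replacement paths via modulo-layer hitting sets. arXiv:2610.24817, 2026.
10. G. Bodwin and M. Parter. Restorable shortest path tiebreaking for edge-faulty graphs. arXiv:2102.10174, 2021.
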